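\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\tv}{\subseteq_{\rm TV}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\stp}{{\rm stp}}
\newcommand{\acl}{{\rm acl}}
\newcommand{\dcl}{{\rm dcl}}
\newcommand{\mon}{{\mathfrak C}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

\title{Categoricity over $P$ can stop at $\aleph_k$ for stable $T$\\
but not for superstable $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Morley \cite{Mo} proved that a countable theory which is categorical in one
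uncountable power is categorical in all of them. Gaifman \cite{Ga} began the
study of a relative notion, in which a part of the model is held fixed.
Throughout, $T$ is a complete theory in a countable relational language with a
unary predicate $P$, and $P$ is infinite in the models of $T$. We write $P(M)$
for the substructure that $P$ defines in $M$, and $T^P$ for its theory.

\begin{defn}
$T$ is relatively $\lambda$-categorical if any two models of $T$ with the same
$P$-part, of cardinality $\lambda$, are isomorphic over it. $T$ is relatively
categorical if this holds for all infinite $\lambda$.
\end{defn}

The countable case was analysed by Pillay \cite{Pi83}. A general theory was
started by Pillay and Shelah \cite{PS} and Shelah \cite{Sh86}, and has been
continued by Shelah and Usvyatsov \cite{SU,SU25}. Recently Pillay \cite{Pi26}
showed that relative $\aleph_0$-categoricity implies relative categoricity when
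the models are almost internal to $P$.

In general there is no such transfer. Hart and Shelah \cite{HS} constructed
theories which are relatively categorical in any prescribed finite number of
the first infinite cardinals but not in all cardinals, together with sentences
of ${\cal L}_{\omega_1\omega}$ which behave in the same way. For the sentences,
Baldwin and Kolesnikov \cite{BK} corrected the indexing and found the exact
cardinal at which categoricity stops. Shelah and Villaveces \cite{SV} gave
versions in stronger logics.

The first order examples of \cite{HS} are unstable. Their $P$-part contains a
direct sum of copies of $Z_2$ with its projections as a uniformly definable
family, and so has the independence property. One may ask whether instability
is what makes the transfer fail. We show that it is not, and that the dividing
line is superstability. All the results are theorems of ZFC.

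\begin{main}\label{A}
For every $k\geq 1$ there is a complete countable stable theory $T_k$ which is
relatively $\lambda$-categorical exactly when $\lambda<\aleph_k$. For every
$\lambda\geq\aleph_k$ it has $2^\lambda$ models of cardinality $\lambda$ with a
common $P$-part, no two of which are isomorphic over it.
\end{main}

\begin{main}\label{B}
If $T^P$ is superstable and $T$ is relatively $\lambda$-categorical for one
infinite $\lambda$, then $T$ is relatively categorical.
\end{main}

\begin{main}\label{C}
If $T^P$ is stable, then either $T$ is relatively categorical, or there is
$k<\omega$ such that $T$ is relatively $\lambda$-categorical exactly for the
infinite $\lambda<\aleph_k$.
\end{main}

Theorems \ref{B} and \ref{C} apply in particular when $T$ itself is superstable
or stable. The case $k=0$ occurs for a set with an infinite, coinfinite
predicate. So the three theorems give the complete list of relative
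categoricity spectra over stable and over superstable predicates. We do not
decide here whether Theorem \ref{C} holds when $T^P$ is unstable.

The example keeps the idea of \cite{HS} of linking copies of a group which have
no distinguished zero. The new ingredient is the use of polynomials of bounded
degree in place of functions of finite support. The combinatorics is that of
Kuratowski's characterization of the alephs \cite{Ku}. The induction through
$n$-dimensional systems of models is Shelah's method \cite{Sh83,Sh86,Sh90}.
Lemma \ref{key}, which passes from one dimension to the next, is similar in
spirit to the proof of excellence for quasiminimal structures in \cite{BHHKK}.

We write $[n]$ for $\{1,\ldots,n\}$ and $[I]^m$ for the set of $m$-element
subsets of $I$. An $m$-box is a product of sets each of which has $m$ elements.
Our reference for stability theory is \cite{Sh90}, and $a\ind{B}C$ means that
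$\tp(a/BC)$ does not fork over $B$.

\section{The Example}

Here is the idea. The $P$-part consists of a field $F$ and a vector space $H$
with a sequence of linear functionals. Above each point $a\in F^k$ there is a
copy of $H$ without a zero. Above each line parallel to an axis there is one
such copy for every level $n<\omega$. For each point and each level there is a
linear equation linking the point with the $k$ lines through it. By moving the
zero above a point we can correct finitely many of its equations. By moving the
zero at level $n$ above a line we can correct $n+1$ equations, by
interpolation. Whether all the equations can be corrected together depends on
the size of $F$.

\begin{conv}
In Sections 1--3, $k\geq 1$ is fixed.
\end{conv}

\begin{defn}\rm
A {\em base} is a structure $(F,H,\rho_0,\rho_1,\ldots)$ in which $F$ is an
algebraically closed field of characteristic $0$, $H$ is a vector space over
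$F$, and the $\rho_i:H\to F$ are linear maps such that
$(\rho_0,\ldots,\rho_n):H\to F^{n+1}$ is onto for every $n$. For $h\in H$ put
\[ p_{n,h}(t)=\sum_{i\leq n}\rho_i(h)t^i. \]
For $a\in F^k$, let $a[j/n]$ be $a$ with its $j$th coordinate replaced by the
integer $n\in F$.
\end{defn}

\begin{defn}\rm
The theory $T_k$ says the following.
\begin{enumerate}
\item $P=F\cup H$ is a base. The complement of $P$ is partitioned into nonempty
sets $X_j(a)$, for $0\leq j\leq k$ and $a\in F^k$, which we call {\em stalks}.
\item $H$ acts regularly on each stalk. We write the action as $x+h$.
\item For each $n<\omega$, $Q_n$ is a function into $F$. Its domain consists of
the tuples $(x,y_1,\ldots,y_k)$ such that, for some $a$, we have $x\in X_0(a)$
and $y_j\in X_j(a[j/n])$ for $1\leq j\leq k$.
\item For such a tuple and $h,h_1,\ldots,h_k\in H$,
\[ Q_n(x+h,y_1+h_1,\ldots,y_k+h_k)=Q_n(x,y_1,\ldots,y_k)
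 +\rho_n(h)-\sum_{j=1}^k p_{n,h_j}(a_j). \]
\end{enumerate}
The language has predicates for $P$, $F$ and $H$, for the $k+1$ relations
``$x\in X_j(a)$'', and for the graphs of all the functions mentioned.
\end{defn}

Given a base and a function $c:F^k\times\omega\to F$, let $M_c$ be the model in
which each stalk is a copy of $H$, and $Q_n$ takes the value $c(a,n)$ on the
zeroes of the stalks $X_0(a),X_1(a[1/n]),\ldots,X_k(a[k/n])$. Choosing a point
in every stalk shows that each model of $T_k$ is isomorphic over its base to
some $M_c$.

\begin{defn}\rm
The function $c$ is {\em trivial} if there are $h_a\in H$ and polynomials
$p^j_{n,a}\in F[t]$ of degree at most $n$, where $p^j_{n,a}$ does not depend on
the coordinate $a_j$, such that
\begin{equation}\label{eq}
c(a,n)+\rho_n(h_a)=\sum_{j=1}^k p^j_{n,a}(a_j)
\qquad\mbox{for all } a\in F^k,\ n<\omega.
\end{equation}
\end{defn}

\begin{lemma}\label{iso}
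$M_c$ and $M_d$ are isomorphic over the base if and only if $d-c$ is trivial.
\end{lemma}

\proof An isomorphism over the base preserves each stalk and commutes with the
action of $H$, so it is a translation on each stalk. Translating $X_0(a)$ by
$h_a$, and $X_j(b)$ by $h_{j,b}$ for $j\geq1$, gives an isomorphism from $M_c$
to $M_d$ exactly when (\ref{eq}) holds for $d-c$ with
$p^j_{n,a}=p_{n,h_{j,a[j/n]}}$. Every polynomial of degree at most $n$ has the
form $p_{n,h}$, so every solution of (\ref{eq}) arises in this way. \qed

\section{Categoricity below $\aleph_k$}

We begin with a form of one half of Kuratowski's theorem.

\begin{lemma}\label{order}
If $m\geq1$ and $|I|\leq\aleph_{m-1}$, then $[I]^{m-1}$ has a well-ordering in
which each $w$ is the last $(m-1)$-element subset of only countably many
$u\in[I]^m$.
\end{lemma}

\proof This is clear for $m=1$. For $m>1$, well-order $I$ so that each
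$I_{<\alpha}$ has cardinality at most $\aleph_{m-2}$. Order the sets $w$ first
by their maximum $\alpha$, and then by the position of $w\sm\{\alpha\}$ in the
ordering of $[I_{<\alpha}]^{m-2}$ given by induction. If $w$ is last in $u$,
then $u$ also has maximum $\alpha$, and $w\sm\{\alpha\}$ is last in
$u\sm\{\alpha\}$. This leaves countably many $u$. \qed

\begin{theorem}\label{trivial}
If $|F|<\aleph_k$ then every $c$ is trivial.
\end{theorem}

\proof By a line we mean a subset of $F^k$ obtained by fixing all coordinates
but one. View a point as a $k$-element subset of $[k]\times F$. The lines
through it then correspond to its $(k-1)$-element subsets. By Lemma
\ref{order}, we can well-order the lines so that each is the last line through
only countably many points.

The unknowns in (\ref{eq}) are a vector $h_a$ for each point $a$, and a
polynomial $q_{n,L}$ of degree at most $n$ for each line $L$ and each $n$. The
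equation for $(a,n)$ involves $h_a$ and the $q_{n,L}$ with $a\in L$. We treat
the lines in order. On reaching $L$, list the points whose last line is $L$ as
$a^0,a^1,\ldots$; the list may be finite. The polynomials for the other lines
through these points have already been chosen. Now choose
\[ h_{a^0},\ q_{0,L},\ h_{a^1},\ q_{1,L},\ \ldots \]
in this order, skipping $h_{a^m}$ if there is no $a^m$.

Choose $h_{a^m}$ to satisfy the equations for $(a^m,n)$ with $n<m$. This only
prescribes its images under $\rho_0,\ldots,\rho_{m-1}$. Choose $q_{n,L}$ to
satisfy the equations for $(a^m,n)$ with $m\leq n$. This prescribes its values
at no more than $n+1$ distinct elements of $F$. Both choices are possible, and
at the end every equation holds. \qed

\begin{cor}
$T_k$ is complete, stable, and relatively $\lambda$-categorical for
$\lambda<\aleph_k$.
\end{cor}

\proof The last assertion follows from Lemma \ref{iso} and Theorem
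\ref{trivial}.

Next, the theory of bases is complete and stable. It is enough to check this
for the reduct in which only $\rho_0,\ldots,\rho_n$ are kept. That reduct is
$(F,F^{n+1}\oplus V)$ with the coordinate projections, where $V$ has infinite
dimension. It is interpreted uniformly in $(F,V)$, and the two-sorted theory of
infinite dimensional vector spaces over algebraically closed fields of
characteristic $0$ is well known to be complete and $\omega$-stable.

Finally, each countable model of $T_k$ is isomorphic to the model $M_0$ over its
base, and $M_0$ is interpreted in the base by formulas which do not depend on
the base. So $T_k$ is complete and stable. \qed

\section{The Failure of Categoricity from $\aleph_k$ On}

The following standard partition lemma will be used again in Section 6.

\begin{lemma}\label{box}
If $n\geq1$ and $\omega_1\times\cdots\times\omega_n$ is coloured with countably
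many colours, then some colour contains an $m$-box for every finite $m$.
\end{lemma}

\proof For $n=1$, take a colour which occurs infinitely often. For $n>1$,
choose by induction a colour which works for the slice at $\beta$, for each
$\beta<\omega_n$. The same colour is chosen for $\aleph_n$ many $\beta$. Given
$m$, pick an $m$-box of that colour in each of these slices. There are only
$\aleph_{n-1}$ many $m$-boxes in $\omega_1\times\cdots\times\omega_{n-1}$, so
$m$ of the slices share one. \qed

Fix $\lambda\geq\aleph_k$. Take the base in which $|F|=\lambda$,
$H=\bigoplus_\omega F$, and the $\rho_n$ are the coordinate maps.

\begin{lemma}\label{nontrivial}
Suppose $A\sub F$ has cardinality $\aleph_k$ and
$c(a,n)=(a_1\cdots a_k)^{n+1}$ for all $a\in A^k$ and all $n$. Then $c$ is not
trivial.
\end{lemma}

\proof Suppose (\ref{eq}) holds. Colour $a\in A^k$ by some $n$ with
$\rho_n(h_a)=0$. By Lemma \ref{box} there are $n$ and an $(n+2)$-box
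$Z_1\times\cdots\times Z_k$ on which
\[ (a_1\cdots a_k)^{n+1}=\sum_j p^j_{n,a}(a_j). \]
For $t\in Z_j$ put $w_j(t)=\prod_{t'\in Z_j\sm\{t\}}(t-t')^{-1}$. By Lagrange
interpolation, if $p$ has degree at most $n+1$ then
$\sum_{t\in Z_j}w_j(t)p(t)$ is the coefficient of $t^{n+1}$ in $p$. Multiply the
displayed equation by $\prod_j w_j(a_j)$ and sum over the box. The left side
gives $1$. The $j$th term on the right gives $0$, as we see by summing over
$a_j$ first. This is a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{A}:} Only the count remains. Choose disjoint
sets $A_\xi\sub F$ of cardinality $\aleph_k$, for $\xi<\lambda$. For
$S\sub\lambda$, let $c_S(a,n)$ be $(a_1\cdots a_k)^{n+1}$ if $a\in A_\xi^k$ for
some $\xi\in S$, and $0$ otherwise. If $\xi\in S\sm S'$, then Lemma
\ref{nontrivial} applies to $c_S-c_{S'}$ and $A_\xi$. By Lemma \ref{iso}, no two
of the models $M_{c_S}$ are isomorphic over the base. \qed

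\noindent{\bf Remark:} The example also gives the cut-off of \cite{BK} for
${\cal L}_{\omega_1\omega}$. Add to $T_k$ the statements that $F$ has infinite
transcendence degree and that $(\rho_n)_{n<\omega}$ maps $H$ isomorphically onto
$\bigoplus_\omega F$. The base is then determined by its cardinality.
Triviality of $c$ says that one can choose a point in each stalk so that all
the $Q_n$ vanish on the chosen points, and every isomorphism preserves this
property. So the resulting sentence is categorical exactly below $\aleph_k$.

\section{Atomicity and Categoricity}

We now turn to an arbitrary $T$. A {\em Vaughtian pair} is a proper elementary
extension $M\prec N$ with $P(M)=P(N)$.

\begin{lemma}\label{basic}
Suppose $T$ is relatively $\lambda$-categorical for some infinite $\lambda$.
\begin{enumerate}
\item $T$ has no Vaughtian pair. Hence $|M|=|P(M)|$ for all $M\models T$.
\item If $P(M)=P(N)$, the identity on $P(M)$ is a partial elementary map from
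$M$ to $N$.
\item If $T^P$ is stable, or superstable, then so is $T$.
\end{enumerate}
\end{lemma}

\proof 1. If there is a Vaughtian pair $M\prec N$, there is one with
$|P(M)|=\lambda$. Every model with this $P$-part is isomorphic to $M$ over it,
and so has a proper elementary extension with the same $P$-part. A chain of
length $|M|^+$ gives such a model of cardinality greater than $|M|$, which is
absurd.

2. Regard $M$ and $N$, glued along $P$, as one structure, and name a tuple $c$
from $P$. In an elementarily equivalent structure with $|P|=\lambda$, the two
models are isomorphic over $P$. So $c$ has the same type in both.

3. We use two published results. Pillay and Shelah \cite{PS} (see also
\cite[\S2]{SU}) show that categoricity over $P$ fails in every infinite
cardinal unless each relation on $P(M)$ which is definable with parameters in
$M$ is definable with parameters in the structure $P(M)$.

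For the second result, work in a saturated model. A definable set $Q$ is
co-analysable in $0$ steps if it is finite. It is co-analysable in $r+1$ steps
if some definable $R\sub Q\times P^\ell$ projects onto $Q$ and has every fibre
$R(-,c)$ co-analysable in $r$ steps. By \cite[Proposition 2.4]{HHM}, if there is
no Vaughtian pair then the universe is co-analysable in finitely many steps.

Let $T^P$ be $\mu$-stable. By the first result, tuples from $P$ have at most
$\mu$ types over any set $A$ of size $\mu$. The same follows for the elements of
a co-analysable $Q$, by induction on $r$. Indeed, put the parameters of $R$ into
$A$. There are at most $\mu$ choices for $\tp(c/A)$, and for each of them at
most $\mu$ types over $Ac$ in $R(-,c)$. So $T$ is $\mu$-stable. \qed

\begin{conv}\label{stable}
From now on $T$ is stable and has no Vaughtian pair. We work in a monster model
$\mon$. Algebraic and definable closures are taken in $\mon^{eq}$.
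\end{conv}

A formula {\em decides} another if it implies it or its negation. A type
$q\in S(B)$ is {\em locally isolated} if for each $\varphi(v,y)$ some formula of
$q$ decides all the $\varphi(v,b)$ with $b$ from $B$. A set is {\em locally
atomic} over $B$ if all its finite tuples have locally isolated types over $B$.
We use the following standard facts about countable stable theories
(\cite{La}, \cite[Chapter IV]{Sh90}).
\begin{itemize}
\item The locally isolated types are dense in $S(B)$. They therefore form a
dense $G_\delta$ set.
\item Some model containing $B$ is locally atomic over $B$.
\item If $C$ is locally atomic over $B$ and $D$ is locally atomic over $BC$,
then $CD$ is locally atomic over $B$.
\end{itemize}

Write $B\tv C$ if $B\sub C$ and every formula over $B$ which is satisfied by a
tuple from $C$ is satisfied by a tuple from $B$. In that case a formula over $B$
which decides all instances of $\varphi$ over $B$ decides all instances over
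$C$, because failure to decide $\varphi(v,y)$ is expressed by a formula in $y$
over $B$. So an isolated, or locally isolated, type over $B$ has a unique
extension to $C$, and the extension has the same property.

\begin{lemma}\label{local}
Let $M$ be a model and $P(M)\sub B\sub M$.
\begin{enumerate}
\item $M$ is locally atomic over $B$.
\item If a model $M'\supseteq B$ is locally atomic over $B$, then
$P(M')=P(M)$.
\item If $B$ is countable and the isolated types over $B$ are dense, then $M$ is
atomic over $B$.
\end{enumerate}
\end{lemma}

\proof 1. Let $(M^*,B^*)\succ(M,B)$ be $\aleph_1$-saturated. Choose a maximal
$D$ with $B^*\sub D\sub M^*$ which is locally atomic over $B^*$. A locally
isolated type over $D$ is implied by countably many of its formulas, so it is
realized in $M^*$, and by maximality it is realized in $D$. By density,
$D\prec M^*$. As there is no Vaughtian pair, $D=M^*$.

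So, given $a$ from $M$ and $\varphi$, some $\theta(v,b)\in\tp(a/B^*)$ decides all
instances of $\varphi$ over $B^*$. The existence of such a $b$ is a first order
property of $a$ in the pair, so it holds in $(M,B)$.

2. Let $c\in P(M')$. Take a formula in $\tp(c/B)$ which implies $P(v)$ and
decides $v=b$ for all $b\in B$. It has a solution $b\in P(M)\sub B$, so it
implies $v=b$.

3. There is a prime, atomic model over $B$. It embeds into $M$ over $B$, and the
embedding is onto since there is no Vaughtian pair. \qed

Let $\cal S$ be a family of finite sets which is closed under subsets. Let
$(M_s)_{s\in\cal S}$ be models with $M_s\prec M_t$ for $s\sub t$, and put
$\partial_s=\bigcup_{t\subsetneq s}M_t$. This is a {\em stable system} if
$M_s\ind{\partial_s}\bigcup_{t\not\supseteq s}M_t$ for all $s$. We need the
following facts from \cite[Chapter XII, \S2]{Sh90}.
\begin{description}
\item[(S1)] It is enough to have a well-ordering of $\cal S$, with subsets
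before supersets, in which each $M_s$ is independent over $\partial_s$ from the
union of the earlier models.
\item[(S2)] In a stable system, if $b\in M_t$, $a_i\in M_{s_i}$ and
$\models\varphi(a_1,\ldots,a_r,b)$, then
$\models\varphi(a'_1,\ldots,a'_r,b)$ for some $a'_i\in M_{s_i\cap t}$.
\end{description}
In (S2) we may also allow arguments from $P(\mon)$, to be replaced by arguments
from $P(M_t)$: quantify them out first. Since finitely satisfiable types do not
fork, (S2) in turn implies that the system is stable. We also have:
\begin{description}
\item[(S3)] If $f_s:M_s\to M'_s$ are isomorphisms between the members of two
stable systems and $f_s\sub f_t$ for $s\sub t$, then $\bigcup f_s$ is
elementary.
\end{description}
This follows by induction along a well-ordering as in (S1). By (S2), the type
of the earlier models over $\partial_s$ is finitely satisfiable in
$\partial_s$, and so it is stationary by the finite equivalence relation
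theorem.

\begin{defn}\rm
An {\em $n$-system} is a stable system indexed by the subsets of $[n]$. Its
{\em top} is $M=M_{[n]}$. When an $n$-system is given we write
\[ N_j=M_{[n]\sm\{j\}},\qquad \partial=N_1\cup\cdots\cup N_n,\qquad
B=P(M)\cup\partial. \]
We say that $(A_n)$ holds if $M$ is atomic over $B$ for every $n$-system of
countable models.
\end{defn}

Thus $(A_0)$ says that every countable model is atomic over its $P$-part.

\begin{lemma}\label{copies}
Fix an $n$-system and nonempty sets $I_1,\ldots,I_n$. Let $\cal S$ consist of
the partial functions $u$ on $[n]$ with $u(j)\in I_j$. There are a stable system
$(M_u)_{u\in\cal S}$ and isomorphisms $g_u:M_{{\rm dom}(u)}\to M_u$ such that
$g_u\sub g_v$ for $u\sub v$. Any permutations of the sets $I_j$ induce, through
the $g_u$, an elementary permutation of $\bigcup M_u$.
\end{lemma}

\proof Well-order $\cal S$ with subsets first. At stage $u$, the map
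$\bigcup_{v\subsetneq u}g_v$ is elementary by (S3). Extend it to
$M_{{\rm dom}(u)}$ so that the image is independent over $\partial_u$ from the
earlier models. Now apply (S1), and apply (S3) for the last assertion. \qed

\begin{theorem}\label{construct}
Suppose $(A_j)$ holds for all finite $j\leq n+\alpha$. Then the top of every
$n$-system with $|M|\leq\aleph_\alpha$ is constructible over $B$.
\end{theorem}

\proof We use induction on $\alpha$, for all $n$ at once. A countable atomic
model is constructible, so assume $|M|=\aleph_\alpha$ with $\alpha>0$. Write the
structure $(M,(M_s)_{s\sub[n]})$ as the union of a continuous elementary chain
of smaller substructures $(M^i,(M^i_s)_s)$. Each of these is an $n$-system,
because (S2) is first order. Put $B^i=B\cap M^i$.

We claim that placing $M^i_s$ at $s$ and $M^{i+1}_s$ at $s\cup\{n+1\}$ gives an
$(n+1)$-system. To apply (S1), list all the $M^i_s$ first and then all the
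$M^{i+1}_s$. Fix $s$, let $U$ be the union of the $M^{i+1}_t$ listed before
$M^{i+1}_s$, and let $D=\bigcup_{t\subsetneq s}M^{i+1}_t$. By elementarity,
$\tp(M^{i+1}_sU/M^i)$ is finitely satisfiable in $M^i\cap(M^{i+1}_s\cup U)$.
Hence $M^{i+1}_s\ind{M^i_sU}M^i$. Also $M^{i+1}_s\ind{D}U$, so
$M^{i+1}_s\ind{M^i_sD}U$. Transitivity gives $M^{i+1}_s\ind{M^i_sD}UM^i$, which
proves the claim.

By induction, $M^0$ is constructible over $B^0$, and $M^{i+1}$ is constructible
over $B^{i+1}\cup M^i$. For every $C\sub M^i$ we have $B^iC\tv BC$. So these
constructions remain constructions when $B$ is added to the parameters.
Concatenating them gives a construction of $M$ over $B$. \qed

\begin{cor}\label{cat}
Suppose $T$ is relatively $\lambda$-categorical for some $\lambda$, and $(A_j)$
holds for all finite $j\leq\alpha$. Then $T$ is relatively
$\aleph_\alpha$-categorical.
\end{cor}

\proof Let $P(M)=P(N)$ have cardinality $\aleph_\alpha$. By Theorem
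\ref{construct}, $M$ is constructible over $P(M)$. By Lemma \ref{basic}(2), it
embeds elementarily into $N$ over $P(M)$. There is no Vaughtian pair, so the
embedding is onto. \qed

\section{Categoricity over a Superstable Predicate}

It remains to derive the conditions $(A_n)$ from categoricity. Convention
\ref{stable} is still in force. Superstability is used only at the end of this
section.

\begin{lemma}\label{zero}
If $T$ is relatively $\lambda$-categorical for some $\lambda$, then $(A_0)$
holds.
\end{lemma}

\proof Let $M$ be countable and not atomic over $P(M)$. By Lemma
\ref{local}(3), some nonempty clopen set of types over $P(M)$ has no isolated
point. By Baire's theorem it contains uncountably many locally isolated types.

Let $M^*\succ M$ be a Skolem hull of $M$ and a sequence of length $\lambda$ which
is indiscernible over $M$. It has cardinality $\lambda$ and realizes only
countably many types over $P(M)$. So it omits some locally isolated
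$q\in S(P(M))$. Let $x$ realize $q$. Since $P(M)\tv P(M^*)$, the type of $x$ over
$P(M^*)$ is locally isolated. A model which is locally atomic over $P(M^*)x$ is
then locally atomic over $P(M^*)$, and has $P$-part $P(M^*)$ by Lemma
\ref{local}(2). It realizes $q$, so it is not isomorphic to $M^*$ over
$P(M^*)$. This is a contradiction. \qed

\begin{defn}\rm
Given an $n$-system, a consistent formula $\theta$ over a finite set $e\sub B$ is
{\em taut} (over $e$) if no consistent formula over $B$ which implies $\theta$
forks over $e$.
\end{defn}

Every solution of such a $\theta$ is independent from $B$ over $e$. So its type
over $B$ is determined by its strong type over $e$. The next lemma removes the
dependence on the strong type.

\begin{lemma}\label{key}
Suppose $n\geq1$ and $(A_{n-1})$ holds. In an $n$-system of countable models, if
a tuple $x$ from $M$ satisfies a taut formula, then $\tp(x/B)$ is isolated.
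\end{lemma}

\proof Let $\theta\in\tp(x/B)$ be taut over $e$. Put
\[ N=N_n,\qquad A=P(M)\cup N_1\cup\cdots\cup N_{n-1},\qquad d=e\cap N. \]
Thus $B=A\cup N$ and $e\sub A\cup d$.

We double the system in direction $n$. Lemma \ref{copies}, with $|I_n|=2$ and
the other $I_j$ singletons, gives a copy $M'=\sigma(M)$ of $M$, where $\sigma$ is
the identity on $N$. For $s\sub[n-1]$ put
$M_{s\cup\{n+1\}}=\sigma(M_{s\cup\{n\}})$. Using (S1), add countable models at
the sets which contain both $n$ and $n+1$, to obtain an $(n+1)$-system. Put
\[ A^*=P(M_{[n+1]})\cup\bigcup_{j<n}M_{[n+1]\sm\{j\}},\qquad
E=A^*\cup d,\qquad x'=\sigma(x). \]
Note that $A\cup\sigma(A)\sub A^*$. From (S2) we obtain the following.
\begin{enumerate}
\item[(i)] A formula over $M$ which is satisfied by a tuple from $M'$ and a
tuple from $A^*$ is satisfied by a tuple from $N$ and a tuple from $A$.
\item[(ii)] A formula over $N$ which is satisfied by a tuple from $A^*$ is
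satisfied by a tuple from $A\cap N$.
\item[(iii)] $(M_{s\cup\{n\}})_{s\sub[n-1]}$ and
$(M_{s\cup\{n,n+1\}})_{s\sub[n-1]}$ are $(n-1)$-systems. Hence, by $(A_{n-1})$,
$M$ is atomic over $A$ and $M_{[n+1]}$ is atomic over $A^*$.
\end{enumerate}
By (i), $x\ind{B}x'A^*$. By tautness, $x\ind{e}B$. It follows that
$x\ind{E}x'$.

Let $G$ be the profinite group of elementary permutations of $\acl(E)$ over $E$.
For a tuple $z$, let $G_z$ be the stabilizer of $\stp(z/E)$. Equivalently,
$g\in G_z$ when $g$ extends to an automorphism fixing $z$. Let
$K=\acl((A\cap N)\cup d)$, a subset of both $N^{eq}$ and $\acl(E)$. Its pointwise
stabilizer $G_K$ is a closed normal subgroup of $G$.

\medskip\noindent{\em Step 1: $G_{x'}G_x$ contains an open subgroup of $G$.}
By (iii), $\tp(x/Ex')$ is isolated by some $\psi(v,x')$, where parameters from
$E$ are suppressed. Let $\chi(v)$, over $\acl(E)$, be the $\psi$-definition of
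$\stp(x'/E)$. Thus $\psi(y,x')\leftrightarrow\chi(y)$ holds whenever
$y\ind{E}x'$, and in particular $x$ satisfies $\chi$.

The stabilizer of $\chi$ is open. Let $g$ belong to it, and let $y$ realize
$g(\stp(x/E))$ with $y\ind{E}x'$. Then $\chi(y)$ holds, so $\psi(y,x')$ holds,
and some automorphism over $Ex'$ sends $x$ to $y$. Its restriction $h$ to
$\acl(E)$ lies in $G_{x'}$, and $h^{-1}g\in G_x$.

\medskip\noindent{\em Step 2: $G_{x'}\sub G_KG_x$.}
Let $g\in G_{x'}$ and let $\gamma$ be its restriction to $K$. The union of
$\gamma$ with the identity on $\sigma(A)dx'$ is elementary. Now $\sigma$ fixes
$K$ and $d$ pointwise, so the union of $\gamma$ with the identity on $Adx$ is
elementary. By (i) the same holds with $A^*$ in place of $A$: a formula which
distinguished a tuple of $K$ from its image under $\gamma$ over $A^*dx$ would do
so over $Adx$. Hence some element of $G_x$ agrees with $g$ on $K$.

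\medskip\noindent{\em Step 3: isolation.}
By Steps 1 and 2, $G_KG_x$ is an open subgroup. It contains $G_K$, so by
compactness it contains the pointwise stabilizer of a finite $K_0\sub K$. Choose
a finite $d'$ with $d\sub d'\sub N$ and $K_0\sub\dcl(d')$. We show that
$\tp(x/A^*d')$ implies $\tp(x/B)$.

Let $y$ be the image of $x$ under an automorphism over $A^*d'$. The restriction
of this automorphism to $\acl(E)$ lies in $G_KG_x$, so
$\stp(y/E)=g(\stp(x/E))$ for some $g\in G_K$. By (ii), $N\ind{K}E$, and
$\tp(N/K)$ is stationary. So $g$ extends to an automorphism $\hat g$ which fixes
$N$ pointwise, and therefore fixes $B$ pointwise. The tuple $\hat g^{-1}(y)$ has
the same strong type over $e$ as $x$. By tautness it realizes $\tp(x/B)$, and
hence so does $y$.

Finally, $\tp(x/Ad')$ is isolated by (iii), and $Ad'\tv A^*d'$ by (i). So a
formula which isolates $\tp(x/Ad')$ implies $\tp(x/A^*d')$, and therefore
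isolates $\tp(x/B)$. \qed

\begin{cor}\label{dense}
Suppose $n\geq1$ and $(A_{n-1})$ holds. If, in an $n$-system of countable
models, every consistent formula over $B$ is implied by a taut formula, then $M$
is atomic over $B$.
\end{cor}

\proof A taut formula has a solution in $M$. So the isolated types over $B$ are
dense by Lemma \ref{key}, and Lemma \ref{local}(3) applies. \qed

\noindent{\bf Proof of Theorem \ref{B}:} By Lemma \ref{basic}, $T$ is superstable
and has no Vaughtian pair. In any system, every consistent formula over $B$ is
implied by a taut one. Otherwise there would be consistent formulas $\theta_i$
over increasing finite sets $e_i$, for $i<\omega$, such that $\theta_{i+1}$
implies $\theta_i$ and forks over $e_i$. A type over $\bigcup e_i$ containing
them all would fork over every finite subset of its domain, contrary to
superstability. Lemma \ref{zero} and Corollary \ref{dense} now give $(A_n)$ for
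all $n$. Apply Corollary \ref{cat}. \qed

\section{Categoricity over a Stable Predicate}

In this section we obtain taut formulas from categoricity instead of from
superstability. Convention \ref{stable} remains in force.

\begin{theorem}\label{step}
Suppose $n\geq1$, $(A_{n-1})$ holds, and $T$ is relatively $\lambda$-categorical
for some $\lambda\geq\aleph_n$. Then $(A_n)$ holds.
\end{theorem}

Assume these hypotheses and fix an $n$-system of countable models. We may
replace its top by any countable elementary extension. Indeed, if $B_1$ and $B$
are the old and the new sets, then $B_1\tv B$. By Lemma \ref{local}(1),
$\tp(x/B_1)$ implies $\tp(x/B)$ for $x$ in the old top, so the first type is
isolated if the second is. After $\omega$ extensions we may therefore assume
that $M\neq\partial$ and that
\begin{equation}\label{rich}
\begin{array}{l}
\mbox{for all finite $x,e,c$ from $M$ there is $x'$ in $M$ with}\\
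\tp(x'/e)=\tp(x/e)\mbox{ and } x'\ind{e}\partial c.
\end{array}
\end{equation}

Apply Lemma \ref{copies} with every $I_j=\lambda$. For $\eta\in\lambda^n$, put
$B_\eta=g_\eta(B)$, and write $\theta_\eta$ for $g_\eta(\theta)$ when $\theta$ is
a formula over $B$. Fix enumerations of $M$ and $P(M)$, and let $\bar a_\eta$ and
$\bar p_\eta$ be their images under $g_\eta$.

Add Skolem functions to a model containing all the $M_\eta$. By the product
Ramsey theorem and compactness, we may assume that the type of
$(\bar a_{\eta^1},\ldots,\bar a_{\eta^r})$ in the expanded language depends only
on the order relations among $\eta^1,\ldots,\eta^r$ in each coordinate. This
does not change the type of the array in the original language, since that type
is invariant under permutations of the $I_j$. Let $M^*$ be the Skolem hull of
the array. By (S2), the copies of an element of $M\sm\partial$ are distinct. So
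$|P(M^*)|=|M^*|=\lambda$.

Fix a finite tuple of variables $v$. Let $\Omega$ be the space of locally
isolated types over $B$ in these variables. We shall realize a given
$q\in\Omega$ over all the $B_\eta$ at once, without enlarging $P(M^*)$.

\begin{lemma}\label{array}
Let $q\in\Omega$, let $Z\sub\lambda^n$ be finite and nonempty, and let
$\varphi((v_\eta)_{\eta\in Z},y)$ be a formula. There is $\theta\in q$ such that
$\bigwedge_{\eta\in Z}\theta_\eta(v_\eta)$ decides
$\varphi((v_\eta)_{\eta\in Z},b)$ for all $b$ from
\[ D_Z=P(M^*)\cup\bigcup_{\eta\notin Z}M_\eta. \]
\end{lemma}

\proof If $Z=\{\eta\}$, this follows from local isolation, since
$B_\eta\tv D_{\{\eta\}}$ by (S2).

Now let $Z=Z'\cup\{\eta\}$ with $\eta\notin Z'$, and write $v'$ for the variables
indexed by $Z'$. Apply the first case with $v',y$ as the parameter variables, to
get $\theta^1\in q$. Let $\chi(v',y)$ say that $\theta^1_\eta(v_\eta)$ does not
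decide $\varphi(v_\eta,v',y)$. Then $\chi$ is false on all tuples from
$D_{\{\eta\}}$, and its parameters lie in $M_\eta\sub D_{Z'}$.

By induction there is $\theta^2\in q$ such that
$\bigwedge_{\nu\in Z'}\theta^2_\nu(v_\nu)$ decides both $\chi(v',b)$ and
$\exists v_\eta\,(\theta^1_\eta(v_\eta)\wedge\varphi(v_\eta,v',b))$ for all $b$
from $D_Z$. This conjunction has a solution in
$\bigcup_{\nu\in Z'}M_\nu\sub D_{\{\eta\}}$, so it implies $\neg\chi(v',b)$. Hence
$\theta=\theta^1\wedge\theta^2$ is as required. \qed

Let $C=P(M^*)\cup\bigcup_\eta\partial_\eta$. This set is contained in every
$D_Z$. For $q\in\Omega$, choose realizations $x^q_\eta$ of the types
$g_\eta(q)$. By Lemma \ref{array}, the array $(x^q_\eta)_\eta$ is locally atomic
over $C$, and its type over $C$ depends only on $q$ and varies continuously with
$q$. In particular
\[ \beta(q)=\tp\bigl((x^q_\eta,\bar p_\eta)_{\eta\in\omega^n}\bigr) \]
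defines a continuous function on $\Omega$. By the last assertion of Lemma
\ref{copies}, the array $(x^q_\eta,\bar p_\eta)$ has the same type on all
$m$-boxes in $\lambda^n$.

\begin{lemma}\label{few}
$\beta$ takes only countably many values.
\end{lemma}

\proof Fix $q\in\Omega$. Take a model which is locally atomic over $C$ together
with the $x^q_\eta$. It is locally atomic over $C$, so its $P$-part is $P(M^*)$ by
Lemma \ref{local}(2). By categoricity it is isomorphic to $M^*$ over $P(M^*)$.
Let $z_\eta$ be the image of $x^q_\eta$. Then $(z_\eta,\bar p_\eta)_\eta$ has the
same type as $(x^q_\eta,\bar p_\eta)_\eta$. Write
\[ z_\eta=\tau_\eta(\bar a_{\nu_1(\eta)},\ldots,\bar a_{\nu_r(\eta)}), \]
where $\tau_\eta$ is a tuple of Skolem terms and $r$ depends on $\tau_\eta$. Since
$\lambda\geq\aleph_n$, Lemma \ref{box} gives a $\tau$ such that $\tau_\eta=\tau$ on
arbitrarily large finite boxes.

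Colour a pair $(\eta,\eta')$ from such a box by the order relations, in each
coordinate, among $\eta$, $\eta'$, the $\nu_i(\eta)$ and the $\nu_i(\eta')$. There
are finitely many colours. By the product Ramsey theorem, there are arbitrarily
large boxes on which the colour is a function of the order relations between
$\eta$ and $\eta'$ in each coordinate. There are finitely many such functions, so
one of them, $\pi$, occurs on arbitrarily large boxes.

By indiscernibility, $\tau$ and $\pi$ determine the type of
$(z_\eta,\bar p_\eta)$ on each of these boxes. So they determine $\beta(q)$, and
there are only countably many pairs $(\tau,\pi)$. \qed

For a finite set $\Delta$ of formulas, write $R_\Delta(a/D)$ for the local rank
$R(\tp(a/D),\Delta,\aleph_0)$. Recall that if $D\sub D'$, then $a\ind{D}D'$ holds
exactly when $R_\Delta(a/D')=R_\Delta(a/D)$ for all $\Delta$
\cite[Chapter III, \S4]{Sh90}. By Lemma \ref{local}(1), every type over $B$ in
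the variables $v$ which is realized in $M$ belongs to $\Omega$.

\begin{lemma}\label{rank}
Let $x,x'$ be tuples from $M$ with $\beta(\tp(x/B))=\beta(\tp(x'/B))$. Then
$R_\Delta(x/\partial c)=R_\Delta(x'/\partial c)$ for all $\Delta$ and all finite
$c$ from $P(M)$.
\end{lemma}

\proof For $\eta\in\omega^n$ put $x_\eta=g_\eta(x)$, $c_\eta=g_\eta(c)$ and
$w_\eta=x_\eta c_\eta$. Let ${\bf 0}=(0,\ldots,0)$ and
$W=\bigcup_{\eta\neq{\bf 0}}w_\eta$. Since the system is stable,
$w_{\bf 0}\ind{\partial_{\bf 0}}W$. We claim that also
$w_{\bf 0}\ind{W}\partial_{\bf 0}$.

Let $Y_j=\bigcup_{\eta\in\omega^n}g_\eta(N_j)$ and $Y_{>j}=\bigcup_{l>j}Y_l$. Fix
$j$. For $i<\omega$, let $Z_i$ enumerate, uniformly in $i$, the $w_\eta$ and the
$g_\eta(N_l)$ with $\eta_j=i$ and $l>j$. Permutations of the $j$th index fix $Y_j$
pointwise, so $(Z_i)_{i<\omega}$ is an indiscernible set over $Y_j$. Hence
$\tp(Z_0/Y_j\cup\bigcup_{i>0}Z_i)$ is finitely satisfiable in
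$\bigcup_{i>0}Z_i$, and does not fork over that set. Since
\[ \bigcup_{i>0}Z_i\ \sub\ W\cup Y_{>j}\ \sub\ \bigcup_{i\geq0}Z_i, \]
we obtain $w_{\bf 0}\ind{WY_{>j}}Y_j$. Transitivity, for $j=n,\ldots,1$, gives
$w_{\bf 0}\ind{W}Y_1\cdots Y_n$, and the claim follows.

The two independence statements give
\[ R_\Delta(x/\partial c)=R_\Delta(x_{\bf 0}/\partial_{\bf 0}c_{\bf 0})
=R_\Delta(x_{\bf 0}/W\partial_{\bf 0}c_{\bf 0})
=R_\Delta(x_{\bf 0}/Wc_{\bf 0}). \]
For $q=\tp(x/B)$ we may take $x^q_\eta=x_\eta$, so the last rank can be read off
from $\beta(q)$. The same computation applies to $x'$. \qed

\noindent{\bf Proof of Theorem \ref{step}:} Let $\theta(v)$ be a consistent
formula over $B$. The space $\Omega$ is a dense $G_\delta$ subset of a compact
metrizable space, so Baire's theorem applies to it. The function $\beta$ is
continuous and has countable range. So there is a consistent $\theta'$, over a
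finite $e\sub B$, which implies $\theta$ and is such that $\beta$ is constant on
the types in $\Omega$ containing $\theta'$.

We show that $\theta'$ is taut over $e$. If not, some consistent $\psi$ over $B$
implies $\theta'$ and forks over $e$. Choose a finite $c$ from $P(M)$ so that
$\partial c$ contains $e$ and the parameters of $\psi$. Let $x$ satisfy $\psi$ in
$M$, and take $x'$ as in (\ref{rich}). Both $x$ and $x'$ satisfy $\theta'$. But
for some $\Delta$,
\[ R_\Delta(x/\partial c)<R_\Delta(x/e)=R_\Delta(x'/e)
=R_\Delta(x'/\partial c), \]
which contradicts Lemma \ref{rank}. So $\theta'$ is taut, and by Corollary
\ref{dense}, $M$ is atomic over $B$. \qed

\noindent{\bf Proof of Theorem \ref{C}:} Suppose $T$ is relatively
$\aleph_\alpha$-categorical. By Lemma \ref{basic}, $T$ is stable and has no
Vaughtian pair. Lemma \ref{zero} and Theorem \ref{step} give $(A_n)$ for all
finite $n\leq\alpha$. By Corollary \ref{cat}, $T$ is relatively categorical in
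every infinite cardinal up to $\aleph_\alpha$. So the infinite cardinals in
which $T$ is relatively categorical form an initial segment. If this segment
contains every $\aleph_n$, then all the $(A_n)$ hold, and by Corollary \ref{cat}
it contains every infinite cardinal. \qed

\end{document}
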